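\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\flo}[1]{\lfloor #1 \rfloor}
\newcommand{\cei}[1]{\lceil #1 \rceil}

\title{The asymptotics of online Ramsey numbers\\ of stars versus long paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The online Ramsey number $\tilde{r}(G,H)$ is the number of edges that Builder needs in order to force a red $G$ or a blue $H$ when Painter colors each edge as soon as it is drawn. Let $L_k$ be the limit of $\tilde{r}(K_{1,k},P_n)/n$ as $n\to\infty$. It is known that $(k+3)/4\le L_k\le (k+3)/3$, and Beilis, Curbelo, and Koizumi asked whether the lower bound is sharp for any $k\ge 4$ [arXiv:2608.27405]. We show that it is sharp for no such $k$, although its leading term is correct: $L_k=k/4+\Theta(k^{1/3})$. We also settle the first open case by proving that $\tilde{r}(K_{1,4},P_n)=9n/5+O(1)$. The same results hold for long cycles.
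\end{abstract}

\section{Introduction}

Online Ramsey numbers measure how quickly a monochromatic subgraph can be forced by a player who sees the coloring as it develops. The \emph{$(G,H)$-online Ramsey game} starts from infinitely many isolated vertices. A round consists of Builder adding one edge and Painter making that edge red or blue. The game ends when a red copy of $G$ or a blue copy of $H$ appears. Builder wants a short game and Painter a long one, and the \emph{online Ramsey number} $\tilde{r}(G,H)$ is the length of the game under optimal play.

Builder is free to fix all his edges in advance, so $\tilde{r}(G,H)$ is at most the size Ramsey number $\hat{r}(G,H)$. For complete graphs the game goes back to Beck \cite{Beck} and to Kurek and Ruci\'nski \cite{KR}. Conlon \cite{Conlon} proved that $\tilde{r}(K_n,K_n)$ is exponentially smaller than $\hat{r}(K_n,K_n)$ for infinitely many $n$.

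For sparse graphs, much of the work concerns a fixed graph $G$ versus the path $P_n$ or the cycle $C_n$ on $n$ vertices. These online Ramsey numbers are linear in $n$, and the problem is to find the coefficient. The table below collects some cases in which it is known. Here $K_{1,k}$ is the star with $k$ edges.

\begin{table}[ht]
\renewcommand\arraystretch{1.25}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Function & Domain & Value & Reference\\ \hline\hline
$\tilde{r}(K_{1,2},P_n)$ & $n\ge 3$ & $\cei{5(n-1)/4}$ & \cite{CDLL}\\ \hline
$\tilde{r}(K_{1,3},P_n)$ & $n\ge 2$ & $\flo{3n/2}$ & \cite{SWZ}\\ \hline
$\tilde{r}(K_{1,3},C_n)$ & $n\ge 13$ & $\flo{3(n+1)/2}$ & \cite{ZhiZhang}\\ \hline
$\tilde{r}(P_4,P_n)$ & $n\ge 4$ & $\cei{7n/5}-1$ & \cite{BB,ZZ}\\ \hline
$\tilde{r}(P_k,P_n)$ & fixed $k\ge 10$ & $(5/3+o(1))n$ & \cite{BB,MP}\\ \hline
$\tilde{r}(C_k,C_n)$ & fixed even $k\ge 4$ & $(2+o(1))n$ & \cite{ABB}\\ \hline
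\end{tabular}
\end{table}

This paper is about stars with an arbitrary number of edges. Beilis and Curbelo \cite{BC} proved that, for every $k$, the limits
\[
L_k=\lim_{n\to\infty}\frac{\tilde{r}(K_{1,k},P_n)}{n}=\lim_{n\to\infty}\frac{\tilde{r}(K_{1,k},C_n)}{n}
\]
exist and agree. Results of Grytczuk, Kierstead, and Pra\l{}at \cite{GKP} from 2008 give $(k+3)/4\le L_k\le k$. The upper bound was recently lowered by Beilis, Curbelo, and Koizumi \cite{BCK}, and the best known bounds are as follows.

\begin{theorem}[\cite{BCK,GKP}]\label{thm:known}
For every $k\ge 1$, we have $(k+3)/4\le L_k\le (k+3)/3$.
\end{theorem}

The lower bound is attained for $k\le 3$. The case $k=3$ was a conjecture of Latip and Tan \cite{LT}, confirmed by Song, Wang, and Zhang \cite{SWZ}. No other value of $L_k$ was known, and Beilis, Curbelo, and Koizumi raised the following question.

\begin{question}[\cite{BCK}]\label{question}
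What is $L_k$ for $k\ge 4$? In particular, is the lower bound $(k+3)/4$ sharp for any $k\ge 4$?
\end{question}

We answer the second part for every $k$. For the first part, we find the leading term of $L_k$ and the order of the next term.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $k\ge 4$,
\[
\frac{k+3}{4}+ck^{1/3}\le L_k\le \frac{k}{4}+2k^{1/3}+3.
\]
Hence $L_k=k/4+\Theta(k^{1/3})$, and $L_k=(k+3)/4$ if and only if $k\le 3$.
\end{theorem}

The upper bound is smaller than $(k+3)/3$ once $k\ge 160$. At the other end of the range we obtain the coefficient exactly. The exact value of $L_k$ for $k\ge 5$ remains open.

\begin{theorem}\label{thm:four}
We have $\tilde{r}(K_{1,4},P_n)=9n/5+O(1)$ and $\tilde{r}(K_{1,4},C_n)=9n/5+O(1)$.
\end{theorem}

Builder's strategies follow the plan that Zhang and Zhang \cite{ZZ} used for $\tilde{r}(P_4,P_n)$. Instead of growing a single blue path, he creates many disjoint units, saves the unfinished pieces for later use, and connects the units only at the end. In \cite{ZZ} there is at most one unfinished piece, the bad unit. Against a large star we keep a whole stock of vertices of all red degrees, and give each red degree a price that falls as the supply grows. The main point is that Builder can make a profit whatever the prices are.

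Several other ingredients have known sources. Blue paths that alternate between vertices of large red degree and new vertices appear in \cite{BCK}. Depth-first search is a standard way of finding monochromatic paths, see \cite{BKS}. Controlling a stock by a quadratic potential is the method of Blackwell \cite{Blackwell} and of Tassiulas and Ephremides \cite{TE}. Potential functions were used to analyze Painter's strategies in \cite{AA,AB}.

We prove the upper bound of Theorem \ref{thm:main} in Section \ref{sec:upper}, the upper bound of Theorem \ref{thm:four} in Section \ref{sec:four}, and the lower bounds in Section \ref{sec:lower}. Throughout, $d=k-1$. The \emph{level} $\ell(v)$ of a vertex $v$ is its current number of red edges. A vertex is \emph{saturated} if its level is $d$, and \emph{new} if it is isolated. We write $|Q|$ for the number of vertices of a path $Q$.

\section{$\tilde{r}(K_{1,k},P_n)\le (k/4+2k^{1/3}+3)n+O_k(1)$}\label{sec:upper}

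Fix $k\ge 4$. In this section and the next we may suppose that Painter never completes a red $K_{1,k}$. In particular, every edge drawn at a saturated vertex is blue. We first define the prices, then show how Builder creates one unit, and finally connect the units.

\subsection{Pricing the stock}

Set
\[
m=\cei{k^{1/3}/2},\qquad S=\sum_{i=1}^m(2i+1)^2=\frac{m(4m^2+12m+11)}{3},\qquad \gamma=\frac{d+2m-1}{S},
\]
and
\[
U_i=\sum_{j=1}^i(\gamma j^2+2)\quad(i\ge 0),\qquad \lambda=\frac{U_m+U_{m+1}}{2}.
\]
We shall prove that $\tilde{r}(K_{1,k},P_n)\le\lambda n+O_k(1)$. This suffices, by the following claim.

\begin{claim}\label{cl:lambda}
We have $\lambda\le k/4+2k^{1/3}+3$.
\end{claim}

\begin{proof}
Since $i^2+(i+1)^2=((2i+1)^2+1)/2$, we have $2\lambda=\gamma+2+\gamma(S+m)/2+4m$. Substituting $\gamma S=k+2m-2$ gives
\[
\lambda=\frac k4+\frac{5m+1}{2}+\frac{\gamma(m+2)}{4}.
\]
The middle term is at most $\frac54k^{1/3}+3$. For the last term we use $S\ge\frac43m(m+1)(m+2)$ and $(2m-2)m\le k$ to get
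\[
\gamma(m+2)\le\frac{3(k+2m-2)}{4m(m+1)}\le\frac{3k}{4m^2}\le 3k^{1/3}.\qedhere
\]
\end{proof}

Let $D=k(\lambda+1)+1$. Choose an even integer $M$ so large that
\[
\gamma M/2\ge D\qquad\text{and}\qquad M/k-4k\lambda\ge D,
\]
and let $K=8kM^2$. All these numbers depend only on $k$.

Builder maintains a set of vertices of positive level, called the \emph{stock}, which is empty at the start. If the stock contains $N_x$ vertices of level $x$, then the \emph{price} of level $x$ is
\[
p_x=2\lambda+1-N_x/K\qquad(1\le x\le d).
\]
New vertices are free, so we put $p_0=0$. The next lemma holds for arbitrary prices. It says that unless saturated vertices are cheap, there are two ranges of levels between which it pays to draw edges, whichever colors Painter chooses.

\begin{lemma}\label{lem:price}
Let $p_0,p_1,\ldots,p_d$ be real numbers with $p_0=0$ and $p_d\ge 2\lambda-U_1$. Then there are integers $0\le x<x'\le d$ and $0\le y<y'\le d$, and nonnegative reals $\alpha,\beta,a,b$ with $\alpha+\beta=1$ and $a+b=2\lambda$, such that
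\begin{equation}\label{eq:price}
p_x+\alpha(x'-x)+2\le a\le p_{x'}\qquad\text{and}\qquad p_y+\beta(y'-y)+2\le b\le p_{y'}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le\xi\le 2\lambda-U_1$, let $X(\xi)$ be the least integer $j\ge 1$ with $p_j\ge\xi$. The function $X$ is nondecreasing, takes values in $\{1,\ldots,d\}$, and satisfies
\begin{equation}\label{eq:X}
p_{X(\xi)-1}\le\xi\le p_{X(\xi)}.
\end{equation}
Define the \emph{span} of an interval $[\xi,\xi']$ to be the positive integer $X(\xi')-X(\xi)+1$. For $1\le i\le m$, let $s_i$ and $t_i$ be the spans of
\[
[U_{i-1},U_i]\qquad\text{and}\qquad[2\lambda-U_{i+1},\,2\lambda-U_i],
\]
respectively. Because $2\lambda-U_{m+1}=U_m$, these $2m$ intervals cover $[0,2\lambda-U_1]$ and overlap only at their ends. Hence
\[
\sum_{i=1}^m(s_i+t_i)\le d-1+2m=\gamma\sum_{i=1}^m(2i+1)^2,
\]
and we can fix an $i$ with $s_i+t_i\le\gamma(2i+1)^2$. By the Cauchy--Schwarz inequality,
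\[
\frac{\gamma i^2}{s_i}+\frac{\gamma(i+1)^2}{t_i}\ge\frac{\gamma(2i+1)^2}{s_i+t_i}\ge 1.
\]
So there are $\alpha,\beta\ge 0$ with $\alpha+\beta=1$, $\alpha s_i\le\gamma i^2$, and $\beta t_i\le\gamma(i+1)^2$. Take $a=U_i$, $b=2\lambda-U_i$, and
\[
x=X(U_{i-1})-1,\quad x'=X(a),\quad y=X(2\lambda-U_{i+1})-1,\quad y'=X(b).
\]
Then $x'-x=s_i$ and $y'-y=t_i$. By \eqref{eq:X},
\begin{align*}
p_x+\alpha s_i+2&\le U_{i-1}+\gamma i^2+2=a\le p_{x'},\\
p_y+\beta t_i+2&\le 2\lambda-U_{i+1}+\gamma(i+1)^2+2=b\le p_{y'}.\qedhere
\end{align*}
\end{proof}

\subsection{Creating a unit}

Builder plays in phases. Each phase changes the stock and produces one \emph{unit}, which is a blue path, possibly empty. Between phases he maintains the following property.
\begin{itemize}
\item[$(*)$] The units are vertex-disjoint from each other and from the stock, and every stock vertex of level $j$ is incident to at most $jM$ edges.
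\end{itemize}
Suppose that a phase takes $R$ rounds, produces the unit $Q$, and changes each $N_j$ by $\Delta_j$. Its \emph{profit} is
\[
\lambda|Q|+\sum_{j=1}^dp_j\Delta_j-R,
\]
where the prices are those at the start of the phase.

\begin{lemma}\label{lem:phase}
If $(*)$ holds, then Builder can play a phase that preserves $(*)$, has profit at least $D$, and satisfies $|Q|\le M+1$ and $\sum_j|\Delta_j|\le 4M$.
\end{lemma}

\begin{proof}
Observe that $N_j\ge K$ whenever $j\ge 1$ and $p_j\le 2\lambda$.

Suppose first that $p_d<2\lambda-U_1$. Builder removes $M/2$ saturated vertices from the stock and draws a path $Q$ that alternates between them and $M/2$ new vertices. All its edges are blue. The profit is at least
\[
(2\lambda-p_d-2)M/2\ge(U_1-2)M/2=\gamma M/2\ge D,
\]
and the other requirements are clear.

Now suppose that $p_d\ge 2\lambda-U_1$, and take the numbers given by Lemma \ref{lem:price}. Builder chooses disjoint sets $A$ and $B$, each of $M$ vertices, of levels $x$ and $y$ respectively, such that $A\cup B$ spans no edge. Vertices of level $0$ are taken new, and the others are taken from the stock. A greedy choice works: we have $p_x,p_y\le 2\lambda$, each chosen vertex rules out at most $dM+1$ vertices by $(*)$, and $2M(dM+1)<K$.

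Fix an order on each of the two sides $A$ and $B$. The \emph{target} of a vertex is $x'$ if it lies in $A$, and $y'$ if it lies in $B$. Builder keeps a blue path $Q$, initially empty. A vertex of $A\cup B$ outside $Q$ is \emph{waiting} if its level is below its target, and \emph{finished} otherwise. A vertex is \emph{touched} if it has received an edge in this phase. Builder performs the following three steps $M$ times.
\begin{enumerate}
\item As long as $Q$ is nonempty and its last vertex has reached its target, he deletes that vertex from $Q$.
\item If $Q$ is empty, he restarts it with the first waiting vertex of $A$.
\item He joins the last vertex $z$ of $Q$ to the first waiting vertex $z'$ on the other side that is not adjacent to $z$. If $zz'$ is blue, he appends $z'$ to $Q$.
\end{enumerate}
Each round touches one vertex on each side. So before each of the $M$ rounds both sides have an untouched vertex, and Steps 2 and 3 can be carried out. No vertex exceeds its target. A vertex deleted from $Q$ is finished and never returns to $Q$. Thus the set of waiting vertices only shrinks, and no waiting vertex has a blue edge from this phase.

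It follows that the waiting vertices skipped in Step 3 are red neighbors of $z$, and there are at most $d-1$ of these. Hence $z'$ is among the first $d$ waiting vertices of its side, and it stays among them for as long as it waits. Therefore at most $2d$ touched vertices are still waiting after the last round.

The final path $Q$ is the unit of this phase, and $|Q|\le M+1$. Builder removes all touched vertices from the stock and then puts the finished ones into it. Every finished vertex has gained at least one level and at most $M$ edges, so $(*)$ is preserved. Also $\sum_j|\Delta_j|\le 2|A\cup B|=4M$.

To estimate the profit, we share the $M$ rounds among the touched vertices. A red edge costs $\alpha$ to its end in $A$ and $\beta$ to its end in $B$. A blue edge costs $1$ to the vertex that it appends to $Q$. Let $\tau_A$ and $\tau_B$ be the numbers of touched vertices in $A$ and $B$. No vertex pays more than $d+1=k$, so $\tau_A+\tau_B\ge M/k$. By \eqref{eq:price}, the share of a touched vertex of $A$ plus its initial price $p_x$ is at most $a-1$. The corresponding sum for $B$ is at most $b-1$. Thus
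\begin{equation}\label{eq:cost}
M+p_x\tau_A+p_y\tau_B\le(a-1)\tau_A+(b-1)\tau_B.
\end{equation}

Let $f_A$ and $f_B$ be the numbers of finished vertices in $A$ and $B$. Since $Q$ alternates between the sides and $a+b=2\lambda$, we have $\lambda|Q|\ge a|Q\cap A|+b|Q\cap B|-\lambda$. Moreover, $p_{x'}\ge a$ and $p_{y'}\ge b$, and all but at most $2d$ touched vertices are finished or lie on $Q$. Hence
\begin{equation}\label{eq:income}
\lambda|Q|+p_{x'}f_A+p_{y'}f_B\ge a\tau_A+b\tau_B-\lambda-2d\cdot 2\lambda.
\end{equation}
The profit is the left side of \eqref{eq:income} minus the left side of \eqref{eq:cost}. So it is at least $\tau_A+\tau_B-4k\lambda\ge M/k-4k\lambda\ge D$.
\end{proof}

\subsection{Connecting the units}

We use the following way of joining blue paths, which is taken from \cite{BC}.

\begin{lemma}\label{lem:join}
Given at most $t$ vertex-disjoint blue paths with $N$ vertices in total, Builder can force a blue path with at least $N-kt$ vertices within $kt$ rounds.
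\end{lemma}

\begin{proof}
Builder starts with one nonempty path $P$ and considers the others in turn. He ignores a path $Q$ if $|Q|\le k$. Otherwise he draws all missing edges from an end of $P$ to the first $k$ vertices of $Q$. One of these $k$ pairs is a blue edge, and it extends $P$ by all but at most $k-1$ vertices of $Q$.
\end{proof}

Builder applies Lemma \ref{lem:phase} repeatedly. Consider the potential
\[
\Psi=\sum_{j=1}^d\Bigl((2\lambda+1)N_j-\frac{N_j^2}{2K}\Bigr).
\]
It starts at $0$ and never exceeds $\Psi^*=dK(2\lambda+1)^2/2$. Its change in one phase is
\[
\Delta\Psi=\sum_jp_j\Delta_j-\frac{1}{2K}\sum_j\Delta_j^2\ge\sum_jp_j\Delta_j-1,
\]
because $\sum_j\Delta_j^2\le 16M^2\le 2K$. Since the profit is at least $D=k(\lambda+1)+1$, a phase with $R$ rounds and unit $Q$ satisfies
\[
R+k\le\lambda(|Q|-k)+\Delta\Psi.
\]
Let $Q_1,\ldots,Q_t$ be the first $t$ units, let $R_t$ be the number of rounds used for them, and put $F_t=\sum_{i=1}^t(|Q_i|-k)$. Summing over the phases gives
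\[
R_t+kt\le\lambda F_t+\Psi^*.
\]
In particular, $F_t$ tends to infinity with $t$. Builder stops at the first $t$ with $F_t\ge n$, so that $F_t\le n+M$. By Lemma \ref{lem:join}, at most $kt$ further rounds give a blue $P_n$. The whole game takes at most $\lambda(n+M)+\Psi^*=\lambda n+O_k(1)$ rounds, as required.

\section{$\tilde{r}(K_{1,4},P_n)\le 9n/5+O(1)$}\label{sec:four}

In this section $k=4$, so saturated vertices have level $3$. Builder can no longer afford to waste a blue edge on each vertex. He will create units with enough saturated ends that almost all of them can be connected by forced blue edges.

\subsection{Creating the units}

A \emph{unit} is now either a single saturated vertex, or a blue path with at least one edge that Builder has declared closed. A single saturated vertex has two \emph{ports}, and any other unit has one port for each saturated end.

Builder works on $81$ \emph{boards}. Each board has its own \emph{stock} of at most three vertices, each of level $1$ or $2$ and with no blue edge. A board may also have one \emph{open path}, in which case its stock has at most two vertices. An open path is a blue path with a distinguished end of level at most $2$, called its \emph{tip}. All stocks, open paths, and units are pairwise vertex-disjoint, and every blue edge belongs to an open path or a unit. At the start all boards are empty.

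The \emph{state} of a board consists of the multiset of levels in its stock and the level of its tip, if there is one. The state determines Builder's move according to Table \ref{tab:moves}, in which $s_i$ denotes a stock vertex of level $i$. The last two columns will be explained in the next subsection.

\begin{table}[ht]
\renewcommand\arraystretch{1.2}
\centering
\begin{tabular}{|c|c|c|c||c|c|}
\hline
Move & Level of tip & Stock & Ends of the edge & Red & Blue\\ \hline\hline
1 & no tip & $\emptyset$ & new, new & $4$ & $6$\\ \hline
2 & no tip & contains a $2$ & $s_2$, new & $5$ & $5$\\ \hline
3 & no tip & $\{1\}$, $\{1,1\}$ & $s_1$, new & $5$ & $6$\\ \hline
4 & no tip & $\{1,1,1\}$ & $s_1$, $s_1$ & $6$ & $5$\\ \hline
5 & $0$ or $1$ & $\emptyset$ & tip, new & $4$ & $\ge 7$\\ \hline
6 & $0$ or $1$ & contains a $1$ & tip, $s_1$ & $5$ & $\ge 7$\\ \hline
7 & $0$ or $1$ & $\{2\}$, $\{2,2\}$ & tip, $s_2$ & see text & $\ge 6$\\ \hline
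8 & $2$ & $\{1,1\}$, $\{1,2\}$ & tip, $s_1$ & $6$ & $5$\\ \hline
9 & $2$ & $\emptyset$, $\{1\}$, $\{2\}$, $\{2,2\}$ & tip, new & $5$ & $5$\\ \hline
\end{tabular}
\caption{Builder's moves and the resulting increases in weight.}
\label{tab:moves}
\end{table}

After a red edge, each end that was new enters the stock. A stock vertex that has become saturated leaves the stock and becomes a unit. If the tip has become saturated, the open path is closed and becomes a unit.

After a blue edge, each end that was in the stock leaves it. If the edge was drawn from the tip, it extends the open path, and its other end becomes the tip. In Moves 1--3 the blue edge becomes an open path, whose tip is an end of highest level. In Move 4 it is closed at once, and becomes a unit with no port.

There is one further rule, which applies after a red edge in Move 7. If the tip now has level $1$, Builder closes the open path. If it now has level $2$, he joins it to a new vertex, updates the board as above, and closes the path if it is still open. This second edge is part of the same move. All moves respect the bounds on the size of the stock.

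We must make sure that the edge to be drawn is not already present. In Move 4 each of the three stock vertices has only one edge, so two of them are nonadjacent. Moves 6--8 are the reason for having several boards. There are at most $10\cdot 4=40$ states, so some three boards have the same state, and Builder always moves on one of three such boards. Its tip has at most two neighbors in the stocks. Hence one of the three boards has a stock vertex of the required level that is not adjacent to this tip. If that vertex is on another board, Builder first exchanges it with a stock vertex of the same level. This changes no state.

\subsection{Counting the rounds}

Give weight $9$ to each blue edge and weight $4$ to each port. Give weights $2$ and $5$ to stock vertices of levels $1$ and $2$, and weights $-3$, $-1$, and $1$ to tips of levels $0$, $1$, and $2$. The last two columns of Table \ref{tab:moves} show the increase in total weight for each color. For example, in Move 2 the increase is $-5+8+2=5$ for red and $9-5+1=5$ for blue.

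Call a board \emph{supplied} if its stock contains a vertex of level $1$, or if it has both an open path and a nonempty stock. Let $\Phi$ be the total weight plus the number of supplied boards.

\begin{claim}\label{cl:weight}
A move that takes $j$ rounds increases $\Phi$ by at least $5j$.
\end{claim}

\begin{proof}
The number of supplied boards falls by at most one in a move, so the entries of the table that are at least $6$ need no comment. For the two entries equal to $4$, the board is not supplied before the move and is supplied after it.

Consider the entries equal to $5$. The stock contains a vertex of level $1$ after a red edge in Move 2, 3, or 9, and after a blue edge in Move 4. The board has an open path and a nonempty stock after a red edge in Move 6 and after a blue edge in Move 8. A blue edge in Move 2 keeps all stock vertices of level $1$, and a blue edge in Move 9 keeps the stock and leaves the path open. So in all these cases a supplied board remains supplied.

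It remains to consider a red edge in Move 7. The stock vertex becomes a unit with two ports, which adds $3$ to the weight. If the tip had level $0$, then closing the path adds another $3$, for a total of $6$. If the tip had level $1$, then the move takes two rounds and removes a tip of weight $-1$. When the second edge is red, the total increase is $3+1+4+2=10$, and the board ends up supplied. When it is blue, the total increase is $3+1+9=13$.
\end{proof}

Let $c_i$ be the number of units with exactly $i$ ports.

\begin{claim}\label{cl:ports}
After every move, $c_0\le c_2$.
\end{claim}

\begin{proof}
A unit with no port arises only from a red edge in Move 7 or a blue edge in Move 4. In the first case the same move creates a unit with two ports. In the second case the stock was $\{1,1,1\}$. By inspection of the table, this stock arises only from a red edge in Move 2. So the previous move on the same board created a unit with two ports. Different units with no port are matched in this way to different units with two ports.
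\end{proof}

Let $e$ be the number of blue edges and $q=c_1+2c_2$ the number of ports. Each board contributes at most $17$ to $\Phi$ through its stock, its tip, and being supplied. By Claim \ref{cl:weight}, the number of rounds played so far is at most
\[
\Phi/5\le(9e+4q+81\cdot 17)/5.
\]
So $e+q$ grows without bound. Builder stops after the first move with $e+q\ge n+364$. A move increases $e+q$ by at most $3$, so at this point $e+q=n+O(1)$.

\subsection{Connecting the units}

Using Claim \ref{cl:ports}, Builder takes $c_2-c_0$ new vertices and regards each as a unit with no port. There are now exactly $q$ units. In each unit he calls one end the \emph{entry} and the other the \emph{exit}; these coincide for a single vertex. In a unit with one port, the exit is the saturated end. He will line up the units so that their numbers of ports are
\[
1,1,\ldots,1,\ 0,2,\ 0,2,\ \ldots,\ 0,2,
\]
and link the exit of each unit to the entry of the next. Every link has a saturated end, so it is blue provided that it is not already a red edge.

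Builder chooses the order greedily. The current exit has at most three red neighbors, and it has no blue neighbor in an unused unit. If at least four unused units have the required number of ports, he picks one whose entry is not adjacent to the current exit, and draws the link. Otherwise he picks any unused unit with that number of ports and omits the link. At most nine links are omitted.

Thus at most $q$ rounds turn the units into at most ten blue paths. Together with the open paths, we have at most $91$ disjoint blue paths with at least $e+q$ vertices in total. By Lemma \ref{lem:join}, at most $364$ more rounds give a blue $P_n$. The total number of rounds is at most
\[
\frac{9e+4q}{5}+q+O(1)=\frac95(e+q)+O(1)=\frac{9n}{5}+O(1).
\]

\section{The lower bounds}\label{sec:lower}

The bound $(k+3)/4$ is what Painter achieves by using red whenever she can. She does better by also coloring some carefully chosen edges blue, and we call these edges \emph{marked}. We need two lemmas, which are proved at the end of the section.

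\begin{lemma}\label{lem:small}
For $k\ge 4$ and $n\ge 2$, we have
\[
\tilde{r}(K_{1,k},P_n)\ge\Bigl(\frac{k+3}{4}+\frac{1}{4k+4}\Bigr)(n-1).
\]
\end{lemma}

\begin{lemma}\label{lem:large}
For $k\ge 65$ and $n\ge 2$, we have
\[
\tilde{r}(K_{1,k},P_n)\ge\Bigl(\frac{k-1}{4}+\frac{(k-1)^{1/3}}{36}\Bigr)(n-1)-k.
\]
\end{lemma}

Let us first derive the theorems. If $k-1\ge 72^3$, then Lemma \ref{lem:large} gives $L_k\ge(k+3)/4+(k-1)^{1/3}/72$. For each of the finitely many other $k\ge 4$, Lemma \ref{lem:small} gives $L_k>(k+3)/4$. So a suitable constant $c$ exists, and with Section \ref{sec:upper} this proves Theorem \ref{thm:main}.

For $k=4$, Lemma \ref{lem:small} reads $\tilde{r}(K_{1,4},P_n)\ge 9(n-1)/5$, which matches Section \ref{sec:four}. If Builder joins both ends of a blue $P_{n-1}$ to $2k-1$ new vertices, then he obtains a red $K_{1,k}$ or a blue $C_n$. Hence, for $n\ge 3$,
\[
\tilde{r}(K_{1,k},P_n)\le\tilde{r}(K_{1,k},C_n)\le\tilde{r}(K_{1,k},P_{n-1})+4k-2,
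\]
and Theorem \ref{thm:four} follows.

\begin{proof}[Proof of Lemma \ref{lem:small}]
When an edge is drawn, Painter follows the first rule that applies.
\begin{enumerate}
\item If an end is saturated, she colors the edge blue.
\item If neither end lies on a marked edge, both ends have positive level, and some end has level at least $d-2$, she colors the edge blue and marks it.
\item Otherwise she colors the edge red.
\end{enumerate}
No red $K_{1,k}$ appears, and the marked edges form a matching. Suppose that the game ends with a blue path $P$ on $n$ vertices.

Let $\theta=k/(2k+2)$, so that $\theta<1/2$. Every red edge sends a charge to each of its ends, according to the status of that end just before the edge was colored. The charge is
\begin{itemize}
\item $\theta$ if the end has level $0$ or lies on a marked edge;
\item $1-\theta$ if it has level at least $d-2$ and lies on no marked edge;
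\item $1/2$ otherwise.
\end{itemize}
These cases are disjoint because $d\ge 3$. If one end receives $1-\theta$, then the other receives $\theta$, since Rule 2 did not apply. So a red edge sends at most $1$ in total. In addition, every marked edge outside $P$ sends $1/2$ to each end. The total charge is at most the number of edges outside $P$.

From now on, levels are those at the end of the game. Every vertex $v$ has charge at least $\theta\ell(v)$. A saturated vertex on no marked edge has charge
\[
\theta+\frac{d-3}{2}+2(1-\theta)=\frac k2-\theta=k\theta.
\]
A saturated vertex on a marked edge outside $P$ has charge at least $d\theta+1/2\ge k\theta$.

Call each marked edge of $P$ a \emph{block}, and also call each saturated vertex that lies on no marked edge of $P$ a block. The blocks are vertex-disjoint. Every unmarked blue edge has a saturated end, so every edge of $P$ meets a block. We show that each block has charge at least $k\theta/2$ for every edge of $P$ that it meets.

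A one-vertex block has charge at least $k\theta$ and meets at most two edges of $P$. Consider a marked edge of $P$ with $j$ saturated ends. Since an unmarked edge can be counted at a saturated end, we need only count the marked edge itself and the at most $j$ other edges of $P$ at its saturated ends; we interpret ``meets'' in this sense. The sum of the levels of its ends is at least $k-2$, $k$, or $2k-2$ for $j=0$, $1$, or $2$, respectively. As $k\ge 4$, this sum is at least $(j+1)k/2$, and the block has charge at least $(j+1)k\theta/2$.

Therefore at least $(n-1)k\theta/2$ edges lie outside $P$. The lemma follows, since
\[
1+\frac{k\theta}{2}=1+\frac{k^2}{4k+4}=\frac{k+3}{4}+\frac{1}{4k+4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Let $T=\cei{d^{2/3}/2}$. Since $d\ge 64$, we have
\begin{equation}\label{eq:T}
d^2\le 8T^3,\qquad 7T\le d\le 16T^2,\qquad T\le\tfrac{9}{16}d^{2/3}.
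\end{equation}
Write $\sigma(uv)=\ell(u)+\ell(v)$; this number never decreases during the game. A marked edge $uv$ is \emph{young} as long as $\sigma(uv)<d+3T$. When an edge $uv$ is drawn, Painter follows the first rule that applies.
\begin{enumerate}
\item If $u$ or $v$ is saturated, or if $\sigma(uv)\ge d+3T$, she colors $uv$ blue.
\item If $\sigma(uv)<d-T$, she colors $uv$ red.
\item If $u$ or $v$ lies on a young edge, she colors $uv$ red.
\item Otherwise she colors $uv$ blue and marks it.
\end{enumerate}
No red $K_{1,k}$ appears, and at every moment the young edges form a matching.

For $0\le x\le d$, define
\[
f(x)=\frac x2+\frac{x(x-d+T)}{32T^2}.
\]
By \eqref{eq:T}, we have $f(x)\ge 0$ and
\begin{equation}\label{eq:f}
f(x)\ge\frac x2-\frac{(d-T)^2}{128T^2}\ge\frac x2-\frac{T}{16}.
\end{equation}

We first show that the number of rounds is at least $\sum_vf(\ell(v))$. Coloring an edge $uv$ red increases this sum by
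\[
1+\frac{\sigma(uv)+1-d+T}{16T^2},
\]
where $\sigma(uv)$ is taken before the coloring. This is at most $1$ under Rule 2, and at most $1+1/(4T)$ under Rule 3. Each use of Rule 3 increases $\sigma$ on some young edge. A marked edge starts with $\sigma\ge d-T$, so this happens to it at most $4T$ times while it is young. Hence $\sum_vf(\ell(v))$ is at most the number of red edges plus the number of marked edges, as required.

Suppose that the game ends with a blue path $P$ on $n$ vertices, and consider the levels at that moment. For an edge $uv$ of $P$, put
\[
w(uv)=f(\ell(u))+f(\ell(v))-f(d).
\]
Since $f(d)=d/2+d/(32T)$, it follows from \eqref{eq:T} and \eqref{eq:f} that
\begin{equation}\label{eq:w}
w(uv)\ge\frac{\sigma(uv)-d}{2}-\frac{d^2+T^2}{64T^2}\ge\frac{\sigma(uv)-d}{2}-\frac T6.
\end{equation}
An edge with a saturated end has $w\ge 0$, and an edge with $\sigma\ge d+3T$ has $w\ge 4T/3$ by \eqref{eq:w}. Call the remaining edges of $P$ \emph{light}. A light edge was not colored by Rule 1, so it is marked and still young. It has $\sigma\ge d-T$, and hence $w\ge-2T/3$.

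Let $uv$ be a light edge other than the first and last edges of $P$, with $\ell(u)\ge\ell(v)$. Then $u$ is not saturated and $\ell(u)\ge(d-T)/2\ge 3T$. Let $uu'$ be the other edge of $P$ at $u$. It is not light, because the young edges form a matching. So either $\sigma(uu')\ge d+3T$, or $u'$ is saturated. In the second case, $w(uu')=f(\ell(u))\ge 3T/2-T/16$ by \eqref{eq:f}. In both cases $w(uu')\ge 4T/3$.

Each edge $uu'$ arises in this way from at most two light edges, and it compensates for both. Allowing for the first and last edges, the sum of $w$ over $P$ is at least $-4T/3$. Therefore the number of rounds is at least
\[
\sum_{v\in V(P)}f(\ell(v))\ge\frac12\sum_{uv\in E(P)}\bigl(f(d)+w(uv)\bigr)\ge\Bigl(\frac d4+\frac{d}{64T}\Bigr)(n-1)-\frac{2T}{3}.
\]
By \eqref{eq:T}, we have $d/(64T)\ge d^{1/3}/36$ and $2T/3\le k$. This proves the lemma.
\end{proof}

\end{document}
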